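\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title[Sharp total mean curvature inequalities]{Sharp total mean curvature inequalities in dimension at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two sharp inequalities relating the mean curvature of an arbitrary smooth bounded domain of $\R^n$, $n\geq4$, to the full area of its boundary. They yield the Minkowski inequality whenever the mean curvature is nowhere smaller than $\varepsilon_n\sim(\log n)/n$ times its average. For all domains, they yield it up to a power of order $(\log n)/n$ of the isoperimetric ratio. Equality characterizes balls, and no star-shapedness or outward minimizing property is assumed. The proofs combine optimal transport from the boundary to the sphere with a bound on the $1$-capacity of the projections of the domain.
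\end{abstract}
\maketitle

\section{Introduction}
Given a nonempty bounded open set $\Omega\subset\R^n$, $n\geq4$, with smooth boundary, we compare it with the ball $B_R$ having the same boundary area. Denoting by $H$ the mean curvature of $\partial\Omega$, we set
\begin{equation}\label{defs}
R=\left(\frac{|\partial\Omega|}{|\Sf^{n-1}|}\right)^{\frac1{n-1}},\qquad
\HH=\frac{R\,|H|}{n-1},\qquad
I(\Omega)=\frac{|\Omega|}{|B_R|}.
\end{equation}
The function $\HH$ and the isoperimetric ratio $I(\Omega)\in(0,1]$ are scale invariant, and both are equal to $1$ on a ball. The Minkowski inequality for convex sets reads
\begin{equation}\label{mink}
\fint_{\partial\Omega}\HH\,d\sigma\geq1,\quad\text{that is,}\quad
\int_{\partial\Omega}|H|\,d\sigma\geq(n-1)|\Sf^{n-1}|^{\frac1{n-1}}|\partial\Omega|^{\frac{n-2}{n-1}}.
\end{equation}
For $n\geq4$ it is an open question whether \eqref{mink} holds for every $\Omega$, or even for every mean convex $\Omega$. Our main results show that it always holds up to either of two correction terms. Both vanish on balls, and their size is governed by the constants
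\begin{equation}\label{const}
\gamma_n=1+\frac{n-2}{n-1}\log(n-2),\qquad
\theta_n=\frac{\gamma_n}{n-1},\qquad
\varepsilon_n=\frac{\gamma_n}{n-2}.
\end{equation}
One has $\theta_n<1/2$ and $\varepsilon_n<3/4$ for all $n\geq4$, and both are asymptotic to $(\log n)/n$. The first correction sees only the region where the mean curvature is small.

\begin{theorem}\label{main1}
Let $\Omega\subset\R^n$, $n\geq4$, be a nonempty bounded open set with smooth boundary. Then
\begin{equation}\label{main1f}
\fint_{\partial\Omega}\HH\,d\sigma\;\geq\;1-\frac{n-2}{n-1}\fint_{\partial\Omega}(\varepsilon_n-\HH)^+\,d\sigma .
\end{equation}
Equality holds if and only if $\Omega$ is a ball.
\end{theorem}

\begin{notation}
We write $\sigma=\mathcal H^{n-1}$ and $a^+=\max\{a,0\}$. The exterior unit normal of $\Omega$ is $\nu$, the second fundamental form is $h(v,w)=\la D_v\nu,w\ra$, and $H=\tr h$. Euclidean derivatives are denoted by $D$, and covariant derivatives on $\partial\Omega$ or on a sphere by $\nabla$. The $k$-th elementary symmetric function of the eigenvalues of a symmetric form $r$ is $S_k(r)$. The set $\Omega$ need not be connected.
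\end{notation}

The second correction sees only the enclosed volume.

\begin{theorem}\label{main2}
Let $\Omega\subset\R^n$, $n\geq4$, be a nonempty bounded open set with smooth boundary. Then
\begin{equation}\label{main2f}
\fint_{\partial\Omega}\HH\,d\sigma\;\geq\;1-\theta_n\big(1-I(\Omega)\big)\;\geq\;I(\Omega)^{\theta_n}.
\end{equation}
Equality holds in the first inequality if and only if $\Omega$ is a ball.
\end{theorem}

The volumetric Minkowski inequality of Agostiniani, Fogagnolo and Mazzieri \cite[Theorem 1.5]{AFM} bounds the left hand side of \eqref{main2f} from below by $I(\Omega)^{(n-2)/n}$, while \eqref{mink} corresponds to the exponent $0$. Theorem \ref{main2} lowers the exponent in every dimension $n\geq4$, from a number tending to $1$ to a number tending to $0$.

The principal consequence of Theorem \ref{main1} is the Minkowski inequality itself, with the sharp constant, under a hypothesis on the mean curvature alone.

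\begin{theorem}[Minkowski inequality]\label{geometric}
Let $\Omega\subset\R^n$, $n\geq4$, be a nonempty bounded open set with smooth boundary, and assume that
\begin{equation}\label{pinch}
\min_{\partial\Omega}|H|\;\geq\;\varepsilon_n\min\left\{\fint_{\partial\Omega}|H|\,d\sigma,\ \frac{n-1}{R}\right\}.
\end{equation}
Then \eqref{mink} holds, with equality if and only if $\Omega$ is a ball.
\end{theorem}

The proofs run roughly as follows. We transport the area measure of $\partial\Omega$ optimally to that of the sphere. The two Kantorovich potentials produce a symmetric form $B$ on $\partial\Omega$ and a symmetric form $r$ on the sphere. The integral of $\tr B$ is controlled by the mean curvature through the first variation of the area. The integral of $S_{n-2}(r)$ is controlled by the mean curvature too, for a different reason: it is at most an average of the $1$-capacities of the projections of $\Omega$ onto hyperplanes. Optimality prevents $B$ and $r$ from being small at the same time. We therefore add the two estimates, with weights $(n-2)/(n-1)$ and $1/(n-1)$. The only loss comes from the angle between the normal and the direction to which a point is sent. The second estimate keeps this loss bounded by $\gamma_n$, even when that direction is tangent to $\partial\Omega$. The loss is then absorbed either by the mean curvature or by the isoperimetric deficit.

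Inequality \eqref{mink} was stated for mean convex domains by Trudinger \cite{Tr}, but the argument is incomplete, as observed by Guan and Li \cite{GL}. They proved it for star-shaped mean convex domains by the inverse mean curvature flow. Huisken (see \cite[Theorem 6]{GL}) and Freire and Schwartz \cite{FS} proved it for outward minimizing domains, using the weak flow of \cite{HI}. Fogagnolo, Mazzieri and Pinamonti \cite{FMP} recovered the convex case from monotonicity formulas for $p$-capacitary potentials, letting $p\to1$, and proposed to go beyond convexity. This was done in \cite{AFM}, where \eqref{mink} is proved for all smooth domains with $|\partial\Omega|$ replaced by the least area of an enclosing hypersurface. The replacement is inherent to that method, since a capacity is monotone under inclusion and does not detect area hidden inside the domain. With $H$ in place of $|H|$ and no sign condition, the inequality is false \cite{DHMT,CEK}.

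In $\R^3$, inequality \eqref{mink} has very recently been proved for all smooth domains, independently by Li and Li \cite{LL}, Fogagnolo and Mazzieri \cite{FM}, and Luo and Wei \cite{LW}. The last two proofs bound the circumradius by the total mean curvature, through Topping's mean width estimate \cite{To}. No such bound exists for $n\geq4$, and the higher dimensional problem is posed in \cite{FM}. In these dimensions Brendle's Sobolev inequality \cite{Br} gives \eqref{mink} up to the factor $(|B^{n-1}|/|\Sf^{n-1}|)^{1/(n-1)}$, and so it is not sharp on balls. The use of optimal transport for inequalities on submanifolds is due to Castillon \cite{Ca}, and was developed by Chang and Wang \cite{CW} and by Brendle and Eichmair \cite{BE}; our treatment of $B$ follows these works. Transport between two hypersurfaces was studied by Gangbo and McCann \cite{GM}. Our estimate for projections, Proposition \ref{shadow}, is an $n$-dimensional counterpart of the results of Topping \cite{To} and Miura \cite{Mi}.

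We stress that the open question is not settled here. We do not prove \eqref{mink} under the sole assumption $H\geq0$, and \eqref{pinch} is a mild condition only when $n$ is large: $\varepsilon_4\approx0.73$, $\varepsilon_{10}\approx0.36$, $\varepsilon_{100}\approx0.057$. Also, for small $I(\Omega)$ the bound of \cite{Br} is better than \eqref{main2f}. The remaining obstacle is the presence of almost minimal regions that are tilted with respect to the transport rays.

In Section 2 we collect the standard tools we need and derive the consequences of Theorems \ref{main1} and \ref{main2}, among them Theorem \ref{geometric}. In Section 3 we set up the transport problem and reduce the two main theorems to statements about it. These are proved in Sections 4 and 5.

\section{Preliminaries and consequences of the main results}
\subsection{Preliminaries}
We use Kantorovich duality in the following form, see \cite[Theorem 5.10]{Vi}.

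\begin{theorem}\label{kant}
Let $X,Y\subset\R^n$ be compact sets carrying Borel measures with the same finite positive mass. There exist a measure $\pi$ on $X\times Y$ with these marginals and continuous functions $u$ on $X$ and $\psi$ on $Y$ such that
\[
u(x)=\max_{\xi\in Y}\big(\la x,\xi\ra-\psi(\xi)\big),\qquad
\psi(\xi)=\max_{x\in X}\big(\la x,\xi\ra-u(x)\big),
\]
and $u(x)+\psi(\xi)=\la x,\xi\ra$ for $\pi$-almost every $(x,\xi)$.
\end{theorem}

A function on a closed manifold is \emph{semiconvex} if in local charts it is the sum of a convex and a smooth function. The supremum of a family of functions bounded in $C^2$ is semiconvex. The next statement is Alexandrov's theorem, see \cite[Theorems 14.1 and 14.25]{Vi} and \cite[3.1.8]{Fe}.

\begin{proposition}\label{alex}
Let $v$ be semiconvex on a closed Riemannian manifold $N$. There is a Borel set $N_0\subset N$ of full measure such that
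\begin{itemize}
\item[(i)] $v$ has a second order Taylor expansion at each point of $N_0$, whose coefficients we denote by $\nabla v$ and $\nabla^2v$;
\item[(ii)] $N_0$ is a countable union of Borel sets on each of which $\nabla v$ is Lipschitz, with approximate covariant derivative $\nabla^2v$;
\item[(iii)] $\tr\nabla^2v$ is integrable and $\int_N\tr\nabla^2v\leq0$.
\end{itemize}
\end{proposition}

Item (iii) holds because the distributional Laplacian of $v$ is a measure of total mass zero, with density $\tr\nabla^2v$ and nonnegative singular part.

The $1$-capacity of a compact set $K$ in a $d$-dimensional Euclidean space is
\[
\Capa_d(K)=\inf\left\{\int|D\eta|\ \Big|\ \eta\text{ Lipschitz with compact support},\ \eta\geq1\text{ on }K\right\}.
\]
The infimum does not change if one requires $0\leq\eta\leq1$, or if one requires $\eta$ to be smooth. The capacity is monotone and translation invariant. Taking the maximum and the minimum of two test functions shows that
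\begin{equation}\label{ssa}
\Capa_d(K\cup K')+\Capa_d(K\cap K')\leq\Capa_d(K)+\Capa_d(K').
\end{equation}

\subsection{Consequences of the main theorems}
Throughout this subsection $\Omega$ is as in Theorem \ref{main1}.

\subsubsection{Consequences involving the curvature}
\begin{proof}[Proof of Theorem \ref{geometric}]
Let $a=\fint_{\partial\Omega}\HH\,d\sigma$ and suppose that $a\leq1$. Then \eqref{pinch} says that $\HH\geq\varepsilon_na$, so $(\varepsilon_n-\HH)^+\leq\varepsilon_n(1-a)$. By \eqref{main1f} we get $a\geq1-\theta_n(1-a)$. Since $\theta_n<1$, this forces $a=1$. Hence $\HH\geq\varepsilon_n$, equality holds in \eqref{main1f}, and $\Omega$ is a ball.
\end{proof}

Assumption \eqref{pinch} can be traded for a larger exponent. As $\varepsilon_n\to0$, the following statement covers any given $p>1$ in all sufficiently high dimensions.

\begin{corollary}\label{lp}
For every $p\geq1/(1-\varepsilon_n)$,
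\[
\int_{\partial\Omega}\left|\frac{H}{n-1}\right|^pd\sigma\;\geq\;|\Sf^{n-1}|^{\frac p{n-1}}\,|\partial\Omega|^{1-\frac p{n-1}},
\]
with equality if and only if $\Omega$ is a ball.
\end{corollary}
\begin{proof}
Let $q$ be the conjugate exponent, so that $1/q\geq\varepsilon_n$. Young's inequality gives $\HH\leq\HH^p/p+1/q$, and also
\[
\frac{\HH}{n-1}+\theta_n\leq\frac{\HH^p}p+\frac{(n-1)^{-q}}q+\frac{n-2}{n-1}\,\frac1q\leq\frac{\HH^p}p+\frac1q .
\]
Inequality \eqref{main1f} states that $\max\{\HH,\HH/(n-1)+\theta_n\}$ has average at least $1$. Hence $\fint\HH^p\,d\sigma\geq1$, and equality here implies equality in \eqref{main1f}.
\end{proof}

\subsubsection{Consequences involving the volume}
Let $\rho$ be the radius of the ball with volume $|\Omega|$. Inserting $I(\Omega)=(\rho/R)^n$ in Theorem \ref{main2} gives the following comparison of radii.

\begin{corollary}\label{radii}
With $\lambda_n=n\theta_n/(n-2)<1$,
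\[
\left(\frac1{|\Sf^{n-1}|}\int_{\partial\Omega}\frac{|H|}{n-1}\,d\sigma\right)^{\frac1{n-2}}\geq\;R^{1-\lambda_n}\rho^{\lambda_n},
\]
with equality if and only if $\Omega$ is a ball.
\end{corollary}

The two main theorems also restrict the shape of a possible counterexample to \eqref{mink}.

\begin{corollary}
If $\fint_{\partial\Omega}\HH\,d\sigma=1-\delta$ with $\delta>0$, then
\[
\frac{\sigma(\{\HH<\varepsilon_n\})}{|\partial\Omega|}>\frac\delta{\theta_n}
\qquad\text{and}\qquad
1-I(\Omega)>\frac\delta{\theta_n}.
\]
\end{corollary}
\begin{proof}
Since $\Omega$ is not a ball, \eqref{main1f} and the first inequality in \eqref{main2f} are strict. In \eqref{main1f} we use $(\varepsilon_n-\HH)^+\leq\varepsilon_n$.
\end{proof}

\section{Transport setting}
\subsection{A transport formulation of the problem}
From now on we write
\[
m=n-1,\qquad\Sigma=\partial\Omega,\qquad\Sf=\Sf^{n-1},
\]
and we rescale so that $R=1$, that is, $|\Sigma|=|\Sf|$. Let $\pi$, $u$ and $\psi$ be given by Theorem \ref{kant} for $X=\Sigma$ and $Y=\Sf$, both with the measure $\sigma$. The functions $u$ and $\psi$ are semiconvex. The formula
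\begin{equation}\label{phi}
\varphi(x)=\max_{|\xi|=1}\big(\la x,\xi\ra-\psi(\xi)\big)
\end{equation}
extends $u$ to a convex $1$-Lipschitz function on $\R^n$. If the maximum is attained at $\xi$, we call $\xi$ a \emph{contact direction} at $x$, and $(x,\xi)$ a \emph{contact pair}. Contact pairs form a closed set, on which $\pi$ is concentrated. The subdifferential of $\varphi$ at $x$ is the convex hull of the contact directions. Thus $\varphi$ is differentiable at $x$ exactly when there is only one of them, which is then $D\varphi(x)$.

Suppose that $u$ is differentiable at $x\in\Sigma$. Every contact direction $\xi$ at $x$ has tangential part $\nabla u(x)$, because $u-\la\cdot,\xi\ra$ has a minimum at $x$. Therefore
\begin{equation}\label{tau}
|\la\xi,\nu(x)\ra|=\tau(x),\qquad\text{where}\quad\tau=\sqrt{1-|\nabla u|^2}.
\end{equation}
The function $\tau$ is defined almost everywhere on $\Sigma$ and takes values in $[0,1]$.

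\subsection{The geometry of the transport rays}
We shall need the following facts both in $\R^n$ and in its hyperplanes. Let then $d\geq2$, let $\psi$ be any semiconvex function on $\Sf^{d-1}$, and define $\varphi$ and contact pairs in $\R^d$ by \eqref{phi}. Let $N_0\subset\Sf^{d-1}$ be the set given by Proposition \ref{alex}. For $\xi\in N_0$ and $s\in\R$ we put
\[
\Phi(\xi,s)=\nabla\psi(\xi)+s\xi,\qquad r(\xi,s)=\nabla^2\psi(\xi)+s\,\mathrm{Id}_{\xi^\perp}.
\]
The approximate differential of $\Phi$ sends $\partial_s$ to $\xi$, and $w\in\xi^\perp$ to $r(\xi,s)w-\la\nabla\psi,w\ra\xi$. By Proposition \ref{alex}(ii) and the area formula,
\begin{equation}\label{area}
\int_{\Phi(W)}g\,dx=\int_W(g\circ\Phi)\,|\det r|\,d\xi\,ds
\end{equation}
for every Borel function $g\geq0$ and every Borel set $W\subset N_0\times\R$ on which $\Phi$ is injective.

\begin{lemma}\label{rays}
Let $(x,\xi)$ be a contact pair.
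\begin{itemize}
\item[(i)] For every $s>0$, $\xi$ is the only contact direction at $x+s\xi$, and $\varphi(x+s\xi)=\varphi(x)+s$.
\item[(ii)] If $\xi\in N_0$ and $s=\la x,\xi\ra$, then $x=\Phi(\xi,s)$ and $r(\xi,s)\geq0$.
\end{itemize}
\end{lemma}
\begin{proof}
For any unit vector $\xi'$ we have $\la x+s\xi,\xi'\ra-\psi(\xi')\leq\varphi(x)+s\la\xi,\xi'\ra$, with equality for $\xi'=\xi$. This gives (i). Item (ii) consists of the first and second order conditions for the minimum of $\psi-\la x,\cdot\ra$ at $\xi$.
\end{proof}

\begin{lemma}\label{flux}
Let $K\subset\R^d$ be compact and let $b$ be a Borel function on $\Sf^{d-1}$. Assume that, for almost every $\xi$, the point $\Phi(\xi,b(\xi))$ belongs to $K$ and has $\xi$ as a contact direction. Then every $\eta\in C^1_c(\R^d)$ with $\eta\geq1$ on $K$ satisfies
\[
\int_{\Sf^{d-1}}\det r(\xi,b(\xi))\,d\xi\leq\int_{\R^d}|\la D\eta,D\varphi\ra|\,dx .
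\]
In particular, the left hand side is at most $\Capa_d(K)$.
\end{lemma}
\begin{proof}
Let $W$ be the set of pairs $(\xi,s)$ with $s>b(\xi)$, where $\xi$ ranges in a Borel subset of $N_0$ of full measure on which the assumption holds. By Lemma \ref{rays}, on $W$ we have $D\varphi(\Phi(\xi,s))=\xi$, so that $\Phi$ is injective, and $r(\xi,s)\geq r(\xi,b(\xi))\geq0$. Moreover
\[
\int_{b(\xi)}^\infty|\la D\eta(\Phi(\xi,s)),\xi\ra|\,ds\geq\eta\big(\Phi(\xi,b(\xi))\big)\geq1 .
\]
The claim follows from \eqref{area} with $g=|\la D\eta,D\varphi\ra|$.
\end{proof}

\subsection{The transport version of the main theorems}
We return to $d=n$ and to the potential $\psi$ of Subsection 3.1. By the second formula in Theorem \ref{kant}, each $\xi\in\Sf$ is a contact direction at some point of $\Sigma$. So we can define
\begin{equation}\label{top}
b(\xi)=\max\big\{\la x,\xi\ra\ \big|\ x\in\overline\Omega,\ (x,\xi)\text{ is a contact pair}\big\},\qquad
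r_*(\xi)=r(\xi,b(\xi)).
\end{equation}
The function $b$ is upper semicontinuous. By Lemma \ref{rays}(ii), it satisfies the assumption of Lemma \ref{flux} with $K=\overline\Omega$, and $r_*\geq0$ on $N_0$.

\begin{theorem}\label{trans1}
In the above setting,
\begin{equation}\label{trans1f}
\int_\Sigma\left[\frac{m-1}m\,\tau|H|+\frac1m\,H^++\gamma_n(1-\tau)\right]d\sigma\;\geq\;m\,|\Sigma| .
\end{equation}
If equality holds, then $\Omega$ is a ball.
\end{theorem}

\begin{theorem}\label{trans2}
In the above setting, $n|\Omega|\leq\int_\Sigma\tau\,d\sigma$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2} after Theorems \ref{trans1} and \ref{trans2}]
The integrand in \eqref{trans1f} is an affine function of $\tau\in[0,1]$. Since $|H|=m\HH$, it is at most
\[
\max\Big\{|H|,\ \frac{|H|}m+\gamma_n\Big\}=m\Big[\HH+\frac{m-1}m(\varepsilon_n-\HH)^+\Big].
\]
This proves \eqref{main1f}. The integrand is also at most $m\HH+\gamma_n(1-\tau)$, and Theorem \ref{trans2} says that $\fint_\Sigma\tau\,d\sigma\geq I(\Omega)$. This proves the first inequality in \eqref{main2f}. The second one is the weighted arithmetic-geometric mean inequality.

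Equality in \eqref{main1f} or in the first inequality of \eqref{main2f} forces equality in \eqref{trans1f}, so that $\Omega$ is a ball. Conversely, balls give equality, because $\HH=I(\Omega)=1$ and $\varepsilon_n<1$.
\end{proof}

\section{Proof of Theorem \ref{trans1}}
We begin with the estimate on the projections of $\Omega$, which does not involve the transport. For $\omega\in\Sf$, let $P_\omega$ be the orthogonal projection onto $\omega^\perp$.

\begin{proposition}\label{shadow}
For every $\omega\in\Sf$,
\[
\Capa_{n-1}(P_\omega\overline\Omega)\leq\int_\Sigma H^+\la\nu,\omega\ra^+\,d\sigma .
\]
\end{proposition}
\begin{proof}
For $s\geq0$ let $K_s=\overline\Omega+[0,s]\omega$ and $F(s)=\Capa_n(K_s)-\Capa_n(K_0)$. We compare the growth of $F$ at infinity with its growth at $0$.

The sets $K_s$ and $K_t+s\omega$ have union $K_{s+t}$, and both contain $K_0+s\omega$. By \eqref{ssa}, $F(s+t)\leq F(s)+F(t)$. Hence $F(s)\leq jF(s/j)$ for all integers $j\geq1$, and
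\begin{equation}\label{subadd}
\frac{F(s)}s\leq\limsup_{t\to0^+}\frac{F(t)}t\qquad\text{for every }s>0 .
\end{equation}
Choose $L$ with $|\la x,\omega\ra|\leq L$ on $\overline\Omega$. For $s>2L$, the set $K_s$ contains the cylinder $P_\omega\overline\Omega+[L,s-L]\omega$. Restricting a test function for $K_s$ to the cross-sections of this cylinder, we get
\begin{equation}\label{large}
\Capa_n(K_s)\geq(s-2L)\Capa_{n-1}(P_\omega\overline\Omega).
\end{equation}

It remains to estimate $F(t)$ for small $t$. Fix $f\in C^\infty(\Sigma)$ with $f>\la\nu,\omega\ra^+$ everywhere. Below, the constants and the error terms depend only on $\Omega$, $\omega$ and $f$. Let $\delta$ be the signed distance from $\Sigma$, positive outside $\Omega$, and let
\[
G_t=\overline\Omega\cup\{x+a\nu(x)\mid x\in\Sigma,\ 0\leq a\leq tf(x)\}.
\]
For small $t$ this set has smooth boundary, and its exterior unit normal $\nu_t$ satisfies $\la D\delta,\nu_t\ra\geq1-Ct^2$. It also contains $K_t$. Indeed, any $y\in K_t\setminus\overline\Omega$ can be written as $x+a\omega$ with $x\in\Sigma$ and $0<a\leq t$. Then $\delta(y)\leq t\la\nu(x),\omega\ra^++Ct^2$, and the nearest point $x'\in\Sigma$ to $y$ has $|x'-x|\leq2t$. So $\delta(y)\leq tf(x')$ when $t$ is small.

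Let $\eta$ be a Lipschitz test function for $K_0$ with $0\leq\eta\leq1$. Put $\zeta=(1-\operatorname{dist}(\cdot,G_t)/\epsilon)^+$. Testing with $\eta+(1-\eta)\zeta$ and letting $\epsilon\to0$, we obtain
\[
\Capa_n(K_t)\leq\int_{\R^n\setminus G_t}|D\eta|\,dx+\int_{\partial G_t}(1-\eta)\,d\sigma .
\]
The field $(1-\eta)D\delta$ vanishes on $\Sigma$. The divergence theorem in $G_t\setminus\overline\Omega$ therefore gives
\begin{align*}
\int_{\partial G_t}(1-\eta)\,d\sigma
&\leq\int_{G_t\setminus\overline\Omega}\big[(1-\eta)\Delta\delta-\la D\eta,D\delta\ra\big]dx+Ct^2\\
&\leq\int_{G_t\setminus\overline\Omega}|D\eta|\,dx+\int_{G_t\setminus\overline\Omega}(\Delta\delta)^+dx+Ct^2 .
\end{align*}
Since $\Delta\delta=H$ on $\Sigma$, the last integral equals $t\int_\Sigma H^+f\,d\sigma+O(t^2)$. Taking the infimum over $\eta$, we find
\[
F(t)\leq t\int_\Sigma H^+f\,d\sigma+Ct^2 .
\]
We combine this with \eqref{subadd} and \eqref{large}, let $s\to\infty$, and finally let $f$ converge uniformly to $\la\nu,\omega\ra^+$.
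\end{proof}

Averaging over $\omega$ turns this into a bound for the form $r_*$ defined in \eqref{top}.

\begin{proposition}\label{dual}
We have
\[
\int_\Sf S_{m-1}(r_*)\,d\sigma\leq\int_\Sigma H^+\,d\sigma .
\]
\end{proposition}
\begin{proof}
Let $\Sf_\omega=\Sf\cap\omega^\perp$. The natural measure on pairs of orthogonal unit vectors is symmetric, that is,
\begin{equation}\label{flags}
\int_\Sf\int_{\Sf_\omega}g(\xi,\omega)\,d\xi\,d\omega=\int_\Sf\int_{\Sf_\xi}g(\xi,\omega)\,d\omega\,d\xi
\end{equation}
for Borel functions $g\geq0$. In particular, for almost every $\omega$, the set $N_0\cap\Sf_\omega$ has full measure in $\Sf_\omega$. Fix such an $\omega$.

The restriction of $\psi$ to the totally geodesic sphere $\Sf_\omega$ is semiconvex. At almost every $\xi\in\Sf_\omega$, the associated map and form are $P_\omega\Phi(\xi,s)$ and the restriction of $r(\xi,s)$ to $\xi^\perp\cap\omega^\perp$. If $(x,\xi)$ is a contact pair with $\xi\in\Sf_\omega$, then $(P_\omega x,\xi)$ is a contact pair for the restricted function. Hence Lemma \ref{flux} applies in $\omega^\perp$, with $K=P_\omega\overline\Omega$ and the restriction of $b$. Together with Proposition \ref{shadow}, it gives
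\begin{equation}\label{slice}
\int_{\Sf_\omega}\det\big(r_*(\xi)|_{\xi^\perp\cap\omega^\perp}\big)\,d\xi\leq\int_\Sigma H^+\la\nu,\omega\ra^+\,d\sigma .
\end{equation}
The determinant equals $\la\operatorname{cof}r_*(\xi)\,\omega,\omega\ra$, and the trace of the cofactor matrix is $S_{m-1}(r_*)$. Thus
\[
\int_{\Sf_\xi}\la\operatorname{cof}r_*\,\omega,\omega\ra\,d\omega=\frac{|\Sf^{m-1}|}m\,S_{m-1}(r_*),
\qquad\text{while}\qquad
\int_\Sf\la\nu,\omega\ra^+\,d\omega=\frac{|\Sf^{m-1}|}m .
\]
The claim follows by integrating \eqref{slice} in $\omega$ and using \eqref{flags}.
\end{proof}

The next algebraic lemma is where the constant $\gamma_n$ comes from.

\begin{lemma}\label{algebra}
Let $\nu,\xi\in\Sf$ and $t=\la\nu,\xi\ra$. Let $B$ and $r$ be symmetric forms on $\nu^\perp$ and $\xi^\perp$ respectively, such that
\begin{equation}\label{twopoint}
B(v,v)+r(w,w)\geq2\la v,w\ra\qquad\text{for all }v\in\nu^\perp,\ w\in\xi^\perp .
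\end{equation}
Then
\begin{equation}\label{algebraf}
\frac{m-1}m\tr B+\frac1m\,S_{m-1}(r)\;\geq\;m-\gamma_n(1-|t|).
\end{equation}
If equality holds, then $|t|=1$ and $B=\mathrm{Id}$.
\end{lemma}
\begin{proof}
Taking $v=0$ shows that $r\geq0$. Suppose first that $r>0$, with eigenvalues $r_1\leq\dots\leq r_m$ and orthonormal eigenvectors $e_1,\dots,e_m$. Optimizing \eqref{twopoint} in $w$ gives
\begin{equation}\label{lowerB}
B(v,v)\geq\sum_{i=1}^m\frac{\la v,e_i\ra^2}{r_i}.
\end{equation}
Let $a=(r_2\cdots r_m)^{1/(m-1)}$, so that $\sum_{i\geq2}1/r_i\geq(m-1)/a$. We take the trace of \eqref{lowerB} over $\nu^\perp$. Since $\sum_i\la\nu,e_i\ra^2=1-t^2$ and $r_1$ is the smallest eigenvalue,
\[
\tr B\geq\sum_{i=1}^m\frac{1-\la\nu,e_i\ra^2}{r_i}\geq\frac{t^2}{r_1}+\frac{m-1}a .
\]
Moreover
\[
S_{m-1}(r)=a^{m-1}\Big(1+r_1\sum_{i\geq2}\frac1{r_i}\Big)\geq a^{m-1}+(m-1)r_1a^{m-2}.
\]
Using $t^2/r_1+r_1a^{m-2}\geq2|t|a^{(m-2)/2}$, we obtain
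\[
(m-1)\tr B+S_{m-1}(r)\geq(1-|t|)\,Q_0(a)+|t|\,Q_1(a),
\]
where
\[
Q_0(a)=\frac{(m-1)^2}a+a^{m-1},\qquad Q_1(a)=Q_0(a)+2(m-1)a^{\frac{m-2}2}.
\]
The function $Q_0$ is a sum of $m-1$ terms equal to $(m-1)/a$ and one term $a^{m-1}$. Hence $Q_0\geq m(m-1)^{(m-1)/m}$. The function $Q_1$ is a sum of $m^2$ powers of $a$ whose product is $1$. Hence $Q_1\geq m^2$, with equality only for $a=1$. Therefore
\begin{equation}\label{strong}
\frac{m-1}m\tr B+\frac1m\,S_{m-1}(r)\geq(1-|t|)(m-1)^{\frac{m-1}m}+m|t| .
\end{equation}
If $r$ is only semidefinite, we apply this to $r+\epsilon\,\mathrm{Id}$ and let $\epsilon\to0$. As $m\geq3$,
\[
(m-1)^{\frac{m-1}m}=(m-1)\,e^{-\frac{\log(m-1)}m}>(m-1)\Big(1-\frac{\log(m-1)}m\Big)=m-\gamma_n .
\]
So \eqref{strong} implies \eqref{algebraf}, with strict inequality unless $|t|=1$.

Assume now that $|t|=1$ and that equality holds. Then $\nu^\perp=\xi^\perp$, and \eqref{twopoint} forces $r>0$. Equality in the steps above gives $a=1$, $r_2=\dots=r_m$ and $r_1=1$. Thus $r=\mathrm{Id}$ and $\tr B=m$. Since $B\geq\mathrm{Id}$ by \eqref{lowerB}, we conclude that $B=\mathrm{Id}$.
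\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{trans1}]
Both marginals of $\pi$ are equal to $\sigma$. Hence $\pi$-almost every $(x,\xi)$ is a contact pair such that $u$ has a second order expansion at $x$ and $\xi\in N_0$. At such a pair, the function
\[
(x',\xi')\longmapsto u(x')+\psi(\xi')-\la x',\xi'\ra
\]
attains its minimum over $\Sigma\times\Sf$. Consider the geodesics of $\Sigma$ and $\Sf$ leaving $x$ and $\xi$ with velocities $v$ and $w$. Their initial accelerations are $-h(v,v)\nu$ and $-|w|^2\xi$. With $t=\la\nu(x),\xi\ra$, the second order condition reads
\[
\nabla^2u(v,v)+t\,h(v,v)+\nabla^2\psi(w,w)+\la x,\xi\ra|w|^2\geq2\la v,w\ra .
\]
Since $\la x,\xi\ra\leq b(\xi)$, condition \eqref{twopoint} holds for $B=\nabla^2u+t\,h$ and $r=r_*(\xi)$. By \eqref{tau} we have $|t|=\tau(x)$, so $\tr B\leq\tr\nabla^2u+\tau|H|$. Lemma \ref{algebra} gives, $\pi$-almost everywhere,
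\[
\frac{m-1}m\big(\tr\nabla^2u+\tau|H|\big)(x)+\frac1m\,S_{m-1}(r_*(\xi))\geq m-\gamma_n(1-\tau(x)).
\]
Each term depends only on $x$ or only on $\xi$. We integrate with respect to $\pi$, and apply Proposition \ref{alex}(iii) to the first term and Proposition \ref{dual} to the second. This yields \eqref{trans1f}.

If equality holds in \eqref{trans1f}, then it holds in \eqref{algebraf} for $\pi$-almost every pair. Thus $\tau=1$ almost everywhere, and the Lipschitz function $u$ is locally constant. The identity $B=\mathrm{Id}$ then says that $h=\pm\mathrm{Id}$ almost everywhere, hence everywhere by continuity. So each component of $\Sigma$ is a round unit sphere. Since $|\Sigma|=|\Sf|$, there is only one component, and $\Omega$ is a ball.
\end{proof}

\section{Proof of Theorem \ref{trans2}}
We compare both $n|\Omega|$ and $\int_\Sigma\tau\,d\sigma$ with the integral of $\det r_*$. The first step is to show that the transport rays fill $\Omega$ with density at most one.

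\begin{lemma}\label{density}
Let $\Omega_0$ be the set of points of $\Omega$ at which $\varphi$ is differentiable. Define $\Psi\colon\Omega_0\to\Sf\times\R$ by $\Psi(x)=\big(D\varphi(x),\la x,D\varphi(x)\ra\big)$. Then, for every Borel set $W\subset\Sf\times\R$,
\[
|\Psi^{-1}(W)|\leq\int_Wd\xi\,ds .
\]
\end{lemma}
\begin{proof}
Fix $c\in\R$ and a Borel set $E\subset\Sf$, and let
\[
Z=\{x\in\Omega_0\mid\varphi(x)=c,\ D\varphi(x)\in E\}.
\]
We claim that $\sigma(Z)\leq\sigma(E)$. Let $\Sigma_E$ be the Borel set of points $y\in\Sigma$ at which $\varphi$ is differentiable and $D\varphi(y)\in E$. Since $\pi$ is concentrated on contact pairs,
\[
\sigma(\Sigma_E)=\pi(\Sigma_E\times\Sf)=\pi(\Sigma_E\times E)\leq\sigma(E).
\]
For $x\in Z$, the ray from $x$ in the direction $D\varphi(x)$ meets $\Sigma$ at a point $y$ with $|y-x|=s>0$. By Lemma \ref{rays}(i), $y\in\Sigma_E$ and $\varphi(y)=c+s$. As $\varphi$ is $1$-Lipschitz, $x$ is the point of the closed convex set $\{\varphi\leq c\}$ nearest to $y$. So $Z$ is contained in the image of $\Sigma_E$ under a $1$-Lipschitz map, which proves the claim.

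On $\Omega_0$ we have $|D\varphi|=1$ and $\la x,D\varphi\ra=\varphi+\psi(D\varphi)$. The coarea formula and the claim give
\[
|\Psi^{-1}(W)|\leq\int_\R\sigma\big(\{\xi\in\Sf\mid(\xi,c+\psi(\xi))\in W\}\big)\,dc=\int_Wd\xi\,ds .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{trans2}]
We first prove that
\begin{equation}\label{vol}
n|\Omega|\leq\int_\Sf\det r_*\,d\sigma .
\end{equation}
By Lemma \ref{density}, the Borel set $\Omega_1=\Psi^{-1}(N_0\times\R)$ has full measure in $\Omega$. By Lemma \ref{rays}(ii), $\Phi\circ\Psi$ is the identity on $\Omega_1$. Hence
\[
W_1=\Psi(\Omega_1)=\{(\xi,s)\in N_0\times\R\mid\Phi(\xi,s)\in\Omega_0,\ D\varphi(\Phi(\xi,s))=\xi\}
\]
is a Borel set, which $\Phi$ maps bijectively onto $\Omega_1$. On $W_1$ we have $r\geq0$ and $s\leq b(\xi)$. For every Borel set $W\subset W_1$, formula \eqref{area} and Lemma \ref{density} give
\[
\int_W\det r\,d\xi\,ds=|\Phi(W)|\leq\int_Wd\xi\,ds .
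\]
Therefore $\det r\leq1$ almost everywhere in $W_1$.

Fix $\xi\in N_0$ and put $\varrho(s)=(\det r(\xi,s))^{1/m}$ on the half-line where $r(\xi,s)\geq0$. Where $r>0$, the arithmetic-geometric mean inequality gives $\varrho'=\varrho\,\tr(r^{-1})/m\geq1$. Changing variable from $s$ to $\varrho$, we find
\[
\int_{\{r\geq0,\ s\leq b(\xi),\ \varrho\leq1\}}\det r(\xi,s)\,ds
\leq\frac{\min\{1,\varrho(b(\xi))\}^{m+1}}{m+1}\leq\frac{\det r_*(\xi)}n .
\]
Since $|\Omega|=\int_{W_1}\det r\,d\xi\,ds$, integration in $\xi$ proves \eqref{vol}.

Now let $\chi$ be a smooth nonincreasing function, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $\delta$ be again the signed distance from $\Sigma$. For small $\epsilon$ we apply Lemma \ref{flux} with $K=\overline\Omega$ and $\eta=\chi(\delta/\epsilon)$. In normal coordinates it reads
\[
\int_\Sf\det r_*\,d\sigma\leq(1+C\epsilon)\int_\Sigma\int_0^1|\chi'(a)|\,\big|\la\nu(x),D\varphi(x+\epsilon a\nu(x))\ra\big|\,da\,d\sigma(x).
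\]
Let $u$ be differentiable at $x$. Every limit of $D\varphi$ at points converging to $x$ is a contact direction at $x$, so by \eqref{tau} its normal component has modulus $\tau(x)$. By dominated convergence, the right hand side tends to $\int_\Sigma\tau\,d\sigma$ along any sequence $\epsilon\to0$. Together with \eqref{vol}, this completes the proof.
\end{proof}

\end{document}
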